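\documentclass[reqno,11pt]{amsart}

\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\E{\mathbb{E}}
\def\M{\mathfrak{M}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\u{\mathfrak{u}}
\def\e{\mathfrak{e}}
\def\k{\mathsf{k}}
\def\Null{\mathrm{Null}}
\newcommand{\jv}{\langle v\rangle}

\begin{document}

\title[Optimal decay of the pseudo-inverse $\L^{-1}$]{Optimal Grad--Caflisch pointwise decay estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

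\begin{abstract}
In his work on the compressible Euler limit, Caflisch asserted that the pseudo-inverse $\L^{-1}$ of the linearized Boltzmann operator preserves the full Maxwellian decay, and that for hard potentials the $n$-th term of the Hilbert expansion is $O(|v|^{3n}\M)$. Jiang, Luo and Tang pointed out that the estimate of Grad which he quoted does not give this. They proved a version with a loss in the Gaussian exponent, which for $\gamma\le-\frac32$ also requires two velocity derivatives. We prove the estimate with no loss and no derivatives, for all $-3<\gamma\le1$, with or without angular cutoff, and we determine the optimal polynomial factor for each Gaussian weight. For cutoff kernels we deduce that $|F_n|\le C\jv^{(3-\gamma)n}\M$, which contains Caflisch's bound. The exponent $(3-\gamma)n$ is attained, for every $n$, at every point where the temperature gradient does not vanish.
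\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann collision operator}

Let $-3<\gamma\le1$. We write the collision operator as
\[
\B(F,G)=\iint_{\R^3\times\S^2}(F'G_*'-FG_*)\,B\,\d\sigma\,\d v_*,\qquad B=|v-v_*|^\gamma\,b(\cos\theta),
\]
where $F'=F(v')$, $G_*'=G(v_*')$, $G_*=G(v_*)$, and
\[
v'=\tfrac{v+v_*}{2}+\tfrac{|v-v_*|}{2}\sigma,\qquad v_*'=v+v_*-v',\qquad \cos\theta=\sigma\cdot\tfrac{v-v_*}{|v-v_*|}.
\]
Only the symmetric part of $\B$ will occur, so we may assume that $b\ge0$ is supported in $0<\theta\le\frac\pi2$. Put
\[
\tau=\sin^2\tfrac\theta2\in(0,\tfrac12],\qquad m_s=m_s(b)=\int_{\S^2}b(\cos\theta)\,\tau^s\,\d\sigma .
\]
Our standing assumption is that the momentum transfer is finite:
\begin{equation}\label{b}
0<m_1<\infty .
\end{equation}
We call $b$ a \emph{cutoff} kernel if $m_0<\infty$. The kernels of Grad's class, used in \cite{Grad,JLT}, are those with bounded $b$. With $\jv=(1+|v|^2)^{1/2}$, define
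\[
\nu_b(v)=\jv^\gamma\int_{\S^2}b(\cos\theta)\min\{1,\tau\jv^2\}\,\d\sigma .
\]
For cutoff kernels $\nu_b\sim\jv^\gamma$, like the collision frequency. If $b\sim\theta^{-2-2s}$ with $0<s<1$, then $\nu_b\sim\jv^{\gamma+2s}$.

Let $\M=\rho(2\pi T)^{-3/2}\exp(-|v-\u|^2/2T)$ be a Maxwellian, and write $\delta h=h+h_*-h'-h_*'$. The linearization of $\B$ at $\M$, for $F=\M+\sqrt\M f$, is
\[
\L f=\sqrt\M\,L_\M\big(f/\sqrt\M\big),\qquad L_\M h=\iint\delta h\,\M_*\,B\,\d\sigma\,\d v_* .
\]
Its null space is spanned by the functions $\psi_i\sqrt\M$, where $(\psi_0,\dots,\psi_4)=(1,v,|v|^2)$. We write $f\in\Null^\perp(\L)$ if $\int f\psi_i\sqrt\M\,\d v=0$ for all $i$. The Dirichlet form of $\L$ is
\[
\D(f,\phi)=\tfrac14\iiint\delta\big(f/\sqrt\M\big)\,\delta\big(\phi/\sqrt\M\big)\,\M\M_*\,B\,\d\sigma\,\d v_*\,\d v,
\]
with domain $\mathcal V=\{f:\ \jv^{\gamma/2}f\in L^2,\ \D(f,f)<\infty\}$. We use the classical coercivity estimate: for bounded $b\not\equiv0$ there is $c_0>0$ such that
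\begin{equation}\label{coer}
\D(f,f)\ge c_0\|\jv^{\gamma/2}f\|_{L^2}^2\qquad\text{for all } f\in\mathcal V\cap\Null^\perp(\L);
\end{equation}
see \cite{Grad,Guo,LS}.\footnote{The proof uses compactness of the integral part of $\L$ and the identification of the null space. Neither needs $b>0$. Indeed, if $\D(f,f)=0$ and $h=f/\sqrt\M$, then on almost every collision sphere $h'+h_*'$ is fixed by the normalized convolution with $b$, and so is constant.} Since $\D$ increases with $b$, \eqref{coer} holds for every kernel satisfying \eqref{b}. The Riesz representation theorem therefore justifies the following definition.

\begin{definition}[Pseudo-inverse of $\L$]
Let $g\in\Null^\perp(\L)$ and $\jv^{-\gamma/2}g\in L^2$. Then $\L^{-1}g$ is the unique $f\in\mathcal V\cap\Null^\perp(\L)$ such that $\D(f,\phi)=\int g\phi\,\d v$ for all $\phi\in\mathcal V$.
\end{definition}

For cutoff kernels this is the usual pseudo-inverse, and $\L f=g$ almost everywhere.

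\subsection{Motivations and decay results for the pseudo-inverse}

Each term of a Hilbert expansion is obtained by applying $\L^{-1}$, so the behavior of $\L^{-1}g$ at large velocities enters every fluid limit proved by that method. For hard potentials, Grad \cite{Grad} showed that $\L^{-1}$ preserves polynomial decay. Caflisch \cite[p.~656]{Caf} used the stronger property that it preserves the decay $\M^{1/2}$ up to powers of $|v|$. Jiang, Luo and Tang \cite{JLT} observed that this property is not proved in \cite{Grad}, and formulated it as
\begin{equation}\label{Caf1}
|\L^{-1}g|\le C\,\|\jv^{3}\M^{-1/2}g\|_{L^\infty}\,\jv^3\M^{1/2}.
\end{equation}
For bounded $b$, $-\frac32<\gamma\le1$ and $0<q<1$ they proved
\begin{equation}\label{JLT1}
|\L^{-1}g|\le C\,\|\jv^{k_\gamma}\M^{-q/2}g\|_{L^\infty}\,\jv^{\max\{0,-\gamma\}}\M^{q/2},\qquad k_\gamma>\tfrac32-\min\{\gamma,\tfrac\gamma2\}.
\end{equation}
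For $-3<\gamma\le-\frac32$ they bounded $\M^{-q/2}\L^{-1}g$ by a weighted $H^2$ norm of $g$. The endpoint $q=1$ was left open. The related estimates for the Landau operator \cite{DY} and the relativistic operator \cite{WXZ} also stop short of the endpoint.

Our first theorem gives the optimal bound for every weight $\jv^k\M^{q/2}$ with $q>0$. Set
\[
\Theta_k(v)=\begin{cases}\jv^k,&k>2,\\ \jv^2\log(1+\jv),&k=2,\\ \jv^2,&k<2.\end{cases}
\]

\begin{theorem}[Optimal decay of $\L^{-1}$]\label{Thm1}
Let $-3<\gamma\le1$, let $b$ satisfy \eqref{b}, and let $k\in\R$ and $g\in\Null^\perp(\L)$. The following bounds hold for almost every $v$ whenever the norm on the right is finite.
\begin{enumerate}
\item[(I)] \underline{\bf The cases $0<q<1$:}
\begin{equation}\label{main1}
|\L^{-1}g(v)|\le C\,\|\nu_b^{-1}\jv^{-k}\M^{-q/2}g\|_{L^\infty}\,\jv^k\M^{q/2}(v).
\end{equation}
\item[(II)] \underline{\bf The endpoint $q=1$:} If $k\le2$, assume also that $m_s<\infty$ for some $s<1$. Then
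\begin{equation}\label{main2}
|\L^{-1}g(v)|\le C\,\|\jv^{-k-\gamma}\M^{-1/2}g\|_{L^\infty}\,\Theta_k(v)\M^{1/2}(v).
\end{equation}
\item[(III)] \underline{\bf Optimality:} In each of these cases there is an admissible $g\ne0$ for which the reverse inequality holds, with another positive constant, for almost every large $v$. For $k<2$ in {\rm(II)}, this $g$ can be taken bounded with compact support. In particular, no such estimate holds with $q>1$.
\end{enumerate}
The constant $C$ depends on $\gamma,b,k,q$ and is locally bounded in $(\rho,\u,T)$.
\end{theorem}

\begin{remark}
Part {\rm(II)} with $k=-3-\gamma$ proves \eqref{Caf1}, with $\jv^2\M^{1/2}$ in place of $\jv^3\M^{1/2}$. Part {\rm(I)} replaces the factor $\jv^{\max\{0,-\gamma\}}$ in \eqref{JLT1} by $\jv^{-k_\gamma-\gamma}$, and it needs no derivatives when $\gamma\le-\frac32$. The extra assumption for $k\le2$ holds for all cutoff kernels and for all kernels $b\sim\theta^{-2-2s}$ with $0<s<1$.
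\end{remark}

The closest result at the endpoint that we know of is in dual form. For hard spheres, Gualdani, Mischler and Mouhot \cite{GMM} proved a spectral gap for the perturbation $F-\M$ in $L^1(\jv^k\d v)$, $k>2$. By duality this yields \eqref{main2} for hard spheres and $k>2$, so we do not claim that case as new. The theory of polynomial perturbations has been extended to other kernels in $L^2$-based spaces with larger $k$, see for instance \cite{HTT,Cao}; there duality leads to integral bounds, not pointwise ones. Note also that the first term of the hard-sphere Hilbert expansion lies exactly at the exponent $k=2$.

\subsection{Applications to the Hilbert expansion with Euler scaling}

Inserting $F=\sum_{n\ge0}\varepsilon^nF_n$ into $\partial_tF+v\cdot\nabla_xF=\varepsilon^{-1}\B(F,F)$ gives $F_0=\M$ and
\begin{equation}\label{Hilb}
(\partial_t+v\cdot\nabla_x)F_{n-1}=\sum_{i+j=n}\B(F_i,F_j),\qquad n\ge1 .
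\end{equation}
We work under the two hypotheses of \cite{JLT}.

{\bf (H1)} The parameters $(\rho,\u,T)$ of $\M$ solve the compressible Euler system, and for every $m$
\[
\e_m=\sup_{t,x}\Big(\rho^{-1}+T^{-1}+\sum_{|\beta|\le m}|\partial_{t,x}^\beta(\rho,\u,T)|\Big)<\infty .
\]

{\bf (H2)} The moments $\int F_n\psi_i\,\d v$, $n\ge1$, satisfy the solvability conditions of \eqref{Hilb}, which are linearized Euler systems. They are bounded together with all their $(t,x)$-derivatives.

The estimate of the $(t,x)$-derivatives of $\L^{-1}g$ in \cite{JLT} lowers $q$ with each derivative. This loss can be removed too.

\begin{theorem}[Decay of parameter derivatives of $\L^{-1}$]\label{Thm2}
Let $-3<\gamma\le1$, let $b$ be a cutoff kernel, and assume {\rm(H1)}. Let $0<q<1$ and $k\in\R$, or $q=1$ and $k>2$. Let $g(t,x,\cdot)\in\Null^\perp(\L)$ be smooth in $(t,x)$, and suppose that for every $m$
\[
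\mathcal W_m(g)=\max_{|\beta|\le m}\ \sup_{t,x,v}\ \jv^{-k-\gamma}\M^{\frac{1-q}2}\,|\partial_{t,x}^\beta(\M^{-1/2}g)|<\infty .
\]
Then $\L^{-1}g$ is smooth in $(t,x)$, and for $|\beta|=m$
\begin{equation}\label{par}
|\partial_{t,x}^\beta(\M^{-1/2}\L^{-1}g)|\le C(\e_m)\,\mathcal W_m(g)\,\jv^k\M^{\frac{q-1}2}.
\end{equation}
Consequently $|\partial_{t,x}^\beta\L^{-1}g|\le C(\e_m)\,\mathcal W_m(g)\,\jv^{k+2m}\M^{q/2}$.
\end{theorem}

For $0\le\gamma\le1$, Proposition 3.1 of \cite{Caf} states that $F_n=O(|v|^{3n}\M)$ at large velocities. The bound obtained in \cite{JLT} is $|F_n|\le C\M^{(1+q)/2}$ with $q<1$, supplemented by $|F_1|\le C\jv^4\M$ for hard spheres. The exact order is as follows.

\begin{theorem}\label{Thm3}
Let $-3<\gamma\le1$, let $b$ be a cutoff kernel, and assume {\rm(H1)--(H2)}. Then for all $n\ge1$ and $\beta\in\mathbb N^4$
\begin{equation}\label{Fn}
|\partial_{t,x}^\beta F_n(t,x,v)|\le C_{n,\beta}\,\jv^{(3-\gamma)n+2|\beta|}\,\M(t,x,v).
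\end{equation}
Moreover, for each $(t,x)$ there is a continuous function $\Psi_n$, positively homogeneous of degree $(3-\gamma)n$, such that
\begin{equation}\label{Fn-asym}
F_n/\M=(-1)^n\Psi_n(v)+o\big(|v|^{(3-\gamma)n}\big)\qquad\text{as }|v|\to\infty .
\end{equation}
If $\nabla_xT(t,x)\ne0$, then $\Psi_n\not\equiv0$ for every $n$.
\end{theorem}

\begin{remark}
Thus Caflisch's bound is true for $0\le\gamma\le1$. Unless $\nabla_xT\equiv0$, it is sharp only for $\gamma=0$, and it does not extend to any $\gamma<0$. We do not prove Theorems \ref{Thm2} and \ref{Thm3} without cutoff. There the bilinear terms require sharp bounds on velocity derivatives, which Theorem \ref{Thm1} does not supply.
\end{remark}

\subsection{Sketch of proofs}

We work with $h=f/\sqrt\M$. At the endpoint, $h$ grows polynomially and the gain term is as large as the loss term, so it cannot be treated as a small perturbation at high velocities, as it is in \cite{JLT}. We use its sign instead.

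The operator $L_\M$ is a multiplication operator minus an integral operator with a symmetric kernel. The negative part of that kernel is bounded by $m_s|v-z|^{\gamma+2s}$, which is locally square integrable for all $\gamma>-3$ once $s\ge\frac34$. We remove the negative part, together with a piece of the positive part of the same size. What is removed is controlled pointwise by the $L^2$ estimate \eqref{coer}, and what remains obeys a comparison principle. The barriers are convex functions of $|v|^2$ when $q=1$, and Gaussians when $q<1$. No constant depends on $m_0$, so the cutoff can be removed by a limit.

For Theorem \ref{Thm3}, the logarithm allowed by Theorem \ref{Thm1} when $\gamma=1$, $n=1$ is excluded by an explicit approximate solution. The profiles $n!\,\Psi_n$ are then identified with limits of moments of a branching collision cascade, and convexity shows that they do not vanish.

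Several ingredients come from earlier work. The convexity estimate is a form of Povzner's inequality \cite{Pov}, and the changes of variables are those of \cite{ADVW}. Splitting off a regular part is in the spirit of \cite{GMM}. Comparison arguments for pointwise bounds were developed for the nonlinear equation in \cite{GPV,IMS}. Tree representations in kinetic theory go back to McKean \cite{McK}.

\subsection{Organization of this paper}

Section \ref{Sec2} computes and estimates the integral kernels. Theorem \ref{Thm1} is proved in Section \ref{Sec3}, and Theorems \ref{Thm2} and \ref{Thm3} in Section \ref{Sec4}. The barrier estimates are verified in Section \ref{Sec5}, and the non-vanishing of the profiles in Section \ref{Sec6}.

\section{Estimates of the integral kernels}\label{Sec2}

The substitution $\tilde v=(v-\u)/\sqrt T$ turns $L_\M$ into $\rho T^{\gamma/2}L$, where $L=L_\mu$ and $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. It replaces the weights of Theorem \ref{Thm1} by comparable ones. In Sections \ref{Sec2}, \ref{Sec3} and \ref{Sec5} we therefore take $\M=\mu$ and use the unknowns $h=f/\sqrt\mu$ and $G=g/\sqrt\mu$. We keep the symbol $\D$ for the Dirichlet form in these unknowns. We write $\H=L^2(\jv^\gamma\mu\,\d v)$, with norm $\|\cdot\|$, and $\H^*=L^2(\jv^{-\gamma}\mu\,\d v)$. The $L^2(\mu)$-projection onto the span of the $\psi_i$ is denoted by $\P$.

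We often use the elementary bound
\begin{equation}\label{conv}
\int_{\R^3}|v-z|^{\lambda}\langle z\rangle^{r}e^{-c|z|^2}\d z\sim\jv^{\lambda}\qquad(\lambda>-3,\ r\in\R,\ c>0).
\end{equation}
In particular $\nu(v):=\int|v-z|^\gamma\mu(z)\,\d z\sim\jv^\gamma$.

Let $y=v_*-v$ and write $\sigma=-\cos\theta\,y/|y|+\sin\theta\,e$, where $e\perp y$ is a unit vector. Then
\begin{equation}\label{coll}
v'-v=\tau y+\sqrt{\tau(1-\tau)}\,|y|e,\qquad v_*'-v=(1-\tau)y-\sqrt{\tau(1-\tau)}\,|y|e .
\end{equation}
With $\fint$ denoting the average over $e$, we have
\[
L=\int_{\S^2}b\,L_\tau\,\d\sigma,\qquad L_\tau h(v)=\int_{\R^3}|y|^\gamma\mu_*\fint\delta h\,\d e\,\d v_* .
\]
For a fixed angle $\varphi$ put $R_ey=\cos\varphi\,y+\sin\varphi\,|y|e$. The uniform measure on pairs of unit vectors making the angle $\varphi$ is symmetric. Hence polar coordinates give, for $c>0$ and $\mathsf F\ge0$,
\begin{equation}\label{cov}
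\int_{\R^3}\fint_{e\perp y}\mathsf F(y,cR_ey)\,\d e\,\d y=c^{-3}\int_{\R^3}\fint_{e\perp w}\mathsf F(c^{-1}R_ew,w)\,\d e\,\d w .
\end{equation}

From now on, a kernel $\k$ also denotes the operator $\k h(v)=\int\k(v,z)h(z)\mu(z)\,\d z$.

\begin{lemma}\label{Lem-k}
For $0<\alpha\le1$ let
\[
\k_\alpha(v,z)=\alpha^{-\frac{3+\gamma}2}|z-v|^\gamma\fint_{e\perp z-v}\frac{\mu(z+re)}{\mu(z)}\,\d e,\qquad r=\sqrt{\tfrac{1-\alpha}{\alpha}}\,|z-v| .
\]
Then $\k_\alpha$ is symmetric, $\k_\alpha1=\nu$, and $L_\tau=\nu-\k_\tau-\k_{1-\tau}+\k_1$.
\end{lemma}

\begin{proof}
By \eqref{coll}, $v'-v$ and $v_*'-v$ have the form $cR_{\pm e}y$ with $c=\cos\varphi=\sqrt\alpha$, for $\alpha=\tau$ and $\alpha=1-\tau$ respectively. Apply \eqref{cov} with $z=v+w$. Then $v_*$ becomes $z+re$ and $|y|$ becomes $\alpha^{-1/2}|z-v|$. So the terms of $L_\tau h$ containing $h'$, $h_*'$ and $h_*$ are $\k_\tau h$, $\k_{1-\tau}h$ and $\k_1h$. Taking $h=1$ gives $\k_\alpha1=\nu$. Finally
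\begin{equation}\label{ratio}
\mu(z+re)/\mu(z)=e^{-r^2/2}e^{-rz\cdot e},
\end{equation}
and $z\cdot e=v\cdot e$, which proves the symmetry.
\end{proof}

By Schur's test, the operators $\k_\alpha:\H\to\H^*$ are bounded uniformly in $\alpha$. For cutoff kernels, therefore, $\D$ is bounded on $\H$ and $\D(h,\phi)=\int\phi\,Lh\,\mu\,\d v$.

\begin{lemma}\label{Lem-kb}
For $0\le s\le1$ and all $v,z$,
\begin{equation}\label{klow}
(\k_{1-\tau}-\k_1)(v,z)\ge-\tau^s|z-v|^{\gamma+2s}.
\end{equation}
Let $\chi(y)=|y|^\gamma(1+|y|^2)e^{-|y|^2/8}\in L^1(\R^3)$. If $|v|\le R$, then
\begin{equation}\label{kup}
\k_\alpha(v,z)\mu(z)\le C_R\,\alpha^{-\frac{3+\gamma}2}\chi(z-v),\qquad |\k_{1-\tau}-\k_1|(v,z)\,\mu(z)\le C_R\,\tau\,\chi(z-v).
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=1-\tau$ we have $r^2/2\le\tau|z-v|^2$. By \eqref{ratio} and Jensen's inequality, $\k_{1-\tau}\ge|z-v|^\gamma e^{-r^2/2}$. Since $1-e^{-a}\le a^s$ for $a\ge0$, this gives \eqref{klow}.

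If $|v|\le R$ and $e\perp z-v$, then $|z+r'e|\ge|z-v|-R$ for every $r'$. Hence $\mu$ and $\nabla^2\mu$ are bounded by $C_Re^{-|z-v|^2/8}$ at $z+r'e$. This proves the first bound in \eqref{kup}. For the second, use $(1-\tau)^{-(3+\gamma)/2}=1+O(\tau)$ and expand $\mu(z+re)$ to second order in $r$; the linear term has mean zero.
\end{proof}

\section{Pointwise decay estimates of $\L^{-1}$: Proof of Theorem \ref{Thm1}}\label{Sec3}

\subsection{Barriers}

The next two lemmas are proved in Section \ref{Sec5}. Their constants do not depend on $\tau\in(0,\frac12]$.

\begin{lemma}[Polynomial barriers]\label{Lem-P}
Let $0<s\le1$ and $k>2s$. Put
\[
W=\Phi(\jv^2),\qquad \Phi(E)=1+\int_1^E(E-r)\,r^{\frac k2-2}\,\d r .
\]
Then $W\sim\Theta_k$, $|L_\tau W|\le C\tau^s\jv^{\gamma+k}$, and
\[
L_\tau W\ge c\,\tau\jv^{\gamma+k}-C\tau^s\jv^{\gamma+\max\{2s,\,k-2\}} .
\]
\end{lemma}

\begin{lemma}[Gaussian barriers]\label{Lem-G}
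Let $0<q<1$, $k\in\R$ and $W=\jv^k\mu^{(q-1)/2}$. Then $|L_\tau W|\le C\min\{1,\tau\jv^2\}\jv^\gamma W$, and
\[
L_\tau W\ge c\min\{1,\tau\jv^2\}\jv^\gamma W-C\tau\jv^{\gamma+2}.
\]
\end{lemma}

\subsection{A comparison principle uniform in the cutoff}

\begin{lemma}\label{Lem-C}
Fix $s\in[\frac34,1]$ and put $\omega=\jv^{\gamma+2s}$. Fix also constants $\overline m,C_0>0$, a function $0\le W\in\H$, a continuous function $\underline w>0$ with $\underline w/\omega\to\infty$ at infinity, and a bounded kernel $\underline b\ge0$, $\underline b\not\equiv0$, vanishing near $\theta=0$.

Let $b\ge\underline b$ be a bounded kernel with $m_s(b)\le\overline m$, and let $w\ge\underline w$ satisfy $LW\ge w-C_0\omega$. Then every $h\in\H$ with $|Lh|\le w$ satisfies
\[
|h|\le C(1+\|h\|)(1+W)\quad\text{a.e.},
\]
where $C$ depends only on $\gamma$ and the fixed data.
\end{lemma}

\begin{proof}
\emph{Step 1. Splitting the kernel.} Put $\varrho(v,z)=|v-z|^{\gamma+2s}$. Since $2(\gamma+2s)>-3$, the Cauchy--Schwarz inequality and \eqref{conv} give
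\begin{equation}\label{rho}
|\varrho\phi|\le C\omega\|\phi\|\qquad(\phi\in\H).
\end{equation}
By Lemma \ref{Lem-k}, $L=m_0\nu-\mathsf J$, where $m_0=m_0(b)$ and
\[
\mathsf J=\int b\,(\k_\tau+\k_{1-\tau}-\k_1)\,\d\sigma\ \ge\ \mathsf H:=\int\big[\underline b\,\k_\tau+b\,(\k_{1-\tau}-\k_1)\big]\d\sigma\ \ge\ -\overline m\varrho .
\]
The last inequality is \eqref{klow}. Moreover $\mathsf H1=m_0(\underline b)\nu=:2\underline\nu$. For $N\ge\overline m$ define the symmetric kernels
\[
\mathsf S=\min\{\mathsf H,N\varrho\},\qquad \mathsf Q=\mathsf J-\mathsf S\ge0 .
\]
Then $-\overline m\varrho\le\mathsf S\le N\varrho$ and $L=m_0\nu-\mathsf Q-\mathsf S$. For $|v|\le R$, \eqref{kup} yields
\[
0\le2\underline\nu(v)-\mathsf S1(v)\le\int_{\R^3}\Big(C\chi(y)-N|y|^{\gamma+2s}e^{-(|y|+R)^2/2}(2\pi)^{-3/2}\Big)_+\d y,
\]
with $C=C(R,\overline m,\underline b)$. By dominated convergence,
\begin{equation}\label{S1}
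\mathsf S1\to2\underline\nu\quad\text{as }N\to\infty,\text{ uniformly in }|v|\le R\text{ and in }b .
\end{equation}

\emph{Step 2. A global supersolution.} Let $V=W+A$ with a constant $A>0$. Since $L1=0$, the lower bound on $\mathsf S$ and \eqref{rho} give
\[
m_0\nu V-\mathsf QV=LW+\mathsf SW+A\,\mathsf S1\ge w-C_1\omega+A\,\mathsf S1,\qquad \mathsf S1\ge-C_1\omega,
\]
where $C_1$ is independent of $N$ and $A$. Choose successively
\begin{itemize}
\item $R_0$ such that $C_1\omega\le\underline w/2$ for $|v|\ge R_0$;
\item $A$ such that $A\underline\nu\ge C_1\omega$ for $|v|\le R_0$;
\item $R\ge R_0$ such that $(1+A)C_1\omega\le\underline w/2$ for $|v|\ge R$;
\item $N$ such that $\mathsf S1\ge\underline\nu$ for $|v|\le R$, using \eqref{S1}.
\end{itemize}
Considering the regions $|v|\le R_0$, $R_0\le|v|\le R$ and $|v|\ge R$ in turn, we find
\begin{equation}\label{super}
m_0\nu V-\mathsf QV\ge w/2\quad\text{on }\R^3 .
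\end{equation}

\emph{Step 3. Comparison.} By \eqref{rho} and $\omega\le C\underline w$,
\[
m_0\nu|h|-\mathsf Q|h|\le|Lh|+|\mathsf Sh|\le A'w/2,\qquad A'=C(1+\|h\|).
\]
Together with \eqref{super}, this shows that $\phi=(|h|-A'V)_+$ satisfies $m_0\nu\phi\le\mathsf Q\phi$. Multiply by $V\mu$ and integrate. The symmetry of $\mathsf Q$ and \eqref{super} give
\[
\int m_0\nu\phi V\mu\,\d v\le\int\phi\,(\mathsf QV)\,\mu\,\d v\le\int m_0\nu\phi V\mu\,\d v-\tfrac12\int\phi w\mu\,\d v .
\]
The left side is finite because $\phi,V\in\H$. Hence $\phi=0$ a.e.
\end{proof}

\subsection{Decay of the pseudo-inverse: Proof of Theorem \ref{Thm1}}

Fix bounded, compactly supported functions $\chi_i$ with $\int\chi_i\psi_j\mu\,\d v=\delta_{ij}$. Put
\[
\Pi G=G-\sum_i\Big(\int G\psi_i\mu\,\d v\Big)\chi_i ,
\]
so that $\P\Pi G=0$. Let $b_n=\min\{b,n\}$, with operator $L^{(n)}$ and form $\D_n$.

\subsubsection{Proof of Parts (I) and (II)}

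For (I), take $s=1$ and the barrier $W$ of Lemma \ref{Lem-G}. For (II), take the barrier of Lemma \ref{Lem-P}, with $s=1$ if $k>2$. If $k\le2$, we may increase $s$ so that $\frac34\le s<1$. If $k<2$, we may then increase $k$ so that $2s<k<2$; this weakens the hypothesis and does not change $\Theta_k$.

Integrating the barrier inequalities against $b_n$ gives
\[
L^{(n)}W\ge w_n-C_0\omega,\qquad
w_n=\begin{cases}c\,\nu_{b_n}W&\text{in case (I)},\\ c\,\jv^{\gamma+k}&\text{in case (II)},\end{cases}
\]
with $c,C_0>0$ independent of $n$. In case (II) we have absorbed the lower order term at large $|v|$, using $m_1(b_n)\ge m_1(b_1)>0$. The $w_n$ increase to a function $w\in\H^*$. Lemma \ref{Lem-C} applies to every $b_n$, with $\underline w=w_1$, $\overline m=m_s(b)$ and $\underline b=b_1\mathbf 1_{\theta\ge\theta_0}$ for a small $\theta_0$.

By homogeneity we may assume $|G|\le w/2$. Let $G_n=\Pi(Gw_n/w)$. Since $\P G=0$, the coefficients of the $\chi_i$ in $G_n$ tend to zero. Hence $G_n\to G$ in $\H^*$, and $|G_n|\le w_n$ for large $n$. Let $h_n=(L^{(n)})^{-1}G_n$. The estimate \eqref{coer} for $b_1$, and then Lemma \ref{Lem-C}, give
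\[
\|h_n\|^2+\D_n(h_n,h_n)\le C,\qquad |h_n|\le C(1+W)\le CW .
\]
A subsequence converges weakly in $\H$ to some $h$ with $\P h=0$ and $|h|\le CW$.

It remains to identify $h$. Each $\D_l$ is weakly lower semicontinuous on $\H$, so $\D_l(h,h)\le C$ for all $l$, and thus $\D(h,h)\le C$. Let $\phi\in\H$ with $\D(\phi,\phi)<\infty$. For $n\ge l$, the Cauchy--Schwarz inequality for $\D_n-\D_l$ gives
\[
\Big|\int G_n\phi\mu\,\d v-\D_l(h_n,\phi)\Big|\le C\,\big[(\D-\D_l)(\phi,\phi)\big]^{1/2}.
\]
Letting $n\to\infty$ and then $l\to\infty$, we obtain $\D(h,\phi)=\int G\phi\mu\,\d v$. So $h=L^{-1}G$, and \eqref{main1} and \eqref{main2} follow.

\subsubsection{Proof of Part (III)}

Let $W$ be one of the barriers and $G=\int b\,L_\tau W\,\d\sigma$. By Lemmas \ref{Lem-P} and \ref{Lem-G}, $|G|\le Cw$ and $L^{(n)}W\to G$ in $\H^*$. Passing to the limit in $\D_n(W,\phi)=\int\phi\,L^{(n)}W\mu\,\d v$, first with $\phi=W$, shows that $\D(W,W)<\infty$, $\P G=0$ and
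\[
L^{-1}G=W-\P W .
\]
In case (I), and in case (II) with $k\ge2$, we have $\P W=O(\jv^2)=o(W)$. This proves optimality in those cases.

For $k<2$, choose $2s<k_0<k_1<2$ and take the barrier with exponent $k_0$. Up to a collision invariant, $W$ is a negative multiple of $\jv^{k_0}$. Now $\P\jv^{k_0}=a_0+a_1|v|^2$ with $a_1>0$, because two strictly increasing functions of $|v|$ have positive covariance under $\mu$. Hence $L^{-1}G\ge c\jv^2$ for large $v$.

The functions $G_R=\Pi(G\mathbf 1_{|v|\le R})$ are bounded and compactly supported. Since $|G|\le C\jv^{\gamma+k_0}$, we have $\|\jv^{-\gamma-k_1}(G_R-G)\|_{L^\infty}\to0$ as $R\to\infty$. By Part (II) with exponent $k_1$, $|L^{-1}(G_R-G)|\le\frac c2\jv^2$ for large $R$. Such a $G_R$ is admissible for every $k$, and $L^{-1}G_R\ge\frac c2\jv^2$ for large $v$. \qed

\section{Applications to the Hilbert expansion: Proof of Theorems \ref{Thm2} and \ref{Thm3}}\label{Sec4}

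In this section $m_0<\infty$. For a weight $W$, let $X(W)$ be the Banach space of Borel functions with norm $\sup|h|/W$, and let $X_k=X(\jv^k)$. By Lemma \ref{Lem-k}, $L_\M$ is a positive multiplier minus an integral operator. So a solution of $L_\M h=G$ has a unique representative satisfying the equation at every $v$, and we always use it.

\subsection{Decay of $\partial_{t,x}^\beta\L^{-1}$: Proof of Theorem \ref{Thm2}}

Fix $(t_0,x_0)$, with Maxwellian $\M_0$, and put $W=\jv^k\M_0^{(q-1)/2}$. Up to constants, $W$ is an increasing function of $|v-\u(t_0,x_0)|$. Conservation of energy therefore gives
\[
W+W_*+W'+W_*'\le C\,W(v)\,\langle v_*\rangle^{|k|}\M_0^{\frac{q-1}2}(v_*).
\]
Near $(t_0,x_0)$, the function $\M$ and each of its $(t,x)$-derivatives are bounded by $C\M_0^{3/4}$. By \eqref{conv}, the operator
\[
\mathcal T(h,c)=\Big(L_\M h+\jv^\gamma\sum_ic_i\psi_i,\ \Big(\int h\psi_i\M\,\d v\Big)_{0\le i\le4}\Big)
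\]
is therefore bounded from $X(W)\times\R^5$ to $X(\jv^\gamma W)\times\R^5$, and is smooth in $(t,x)$ in operator norm.

At $(t_0,x_0)$ it is invertible, with $\|\mathcal T^{-1}\|\le C(\e_0)$. Indeed, given $(G,d)$, there is a unique $c$ such that $G-\jv^\gamma\sum c_i\psi_i$ is orthogonal to all $\psi_j$ in $L^2(\M)$. Theorem \ref{Thm1} then gives a solution $h\in X(W)$. It is unique up to a collision invariant, which is fixed by $d$. So $\mathcal T^{-1}$ exists and is smooth near $(t_0,x_0)$.

Let $G=\M^{-1/2}g$ and $h=\M^{-1/2}\L^{-1}g$, so that $\mathcal T(h,0)=(G,0)$. If $q=1$, Taylor's formula shows that $G$ is a smooth function of $(t,x)$ with values in $X(\jv^\gamma W)$. If $q<1$, the same holds near $(t_0,x_0)$ with $q/2$ in place of $q$ in the definition of $W$. In either case $h$ is smooth, and
\[
\mathcal T(\partial^\beta h,0)=(\partial^\beta G,0)-\sum_{0\ne\beta'\le\beta}\binom{\beta}{\beta'}(\partial^{\beta'}\mathcal T)(\partial^{\beta-\beta'}h,0).
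\]
Evaluate this at $(t_0,x_0)$, where $\mathcal T$ is invertible for both weights. Induction on $|\beta|$ gives $\|\partial^\beta h\|_{X(W)}\le C(\e_m)\mathcal W_m(g)$, which is \eqref{par}. The last assertion follows from $|\partial^\beta\M^{1/2}|\le C\jv^{2|\beta|}\M^{1/2}$. \qed

\subsection{Bounds for $F_n$: Proof of \eqref{Fn}}

Put $p=3-\gamma\ge2$, $h_n=F_n/\M$ and $D=\partial_t+v\cdot\nabla_x$. Then $h_0=1$, and \eqref{Hilb} reads
\begin{equation}\label{hn}
L_\M h_n=G_n:=-Dh_{n-1}-h_{n-1}D\log\M+\sum_{\substack{i+j=n\\ i,j\ge1}}\Gamma(h_i,h_j),
\end{equation}
where $\Gamma(h,\tilde h)=\iint(h'\tilde h_*'-h\tilde h_*)\M_*B\,\d\sigma\,\d v_*$. The function $D\log\M$ is a cubic polynomial in $v$, with leading part $|v|^2v\cdot\nabla_xT/(2T^2)$.

Let $\mathcal C_k$ be the space of functions all of whose $(t,x)$-derivatives are bounded in $X_k$. Since $\langle v'\rangle,\langle v_*'\rangle\le\jv\langle v_*\rangle$, \eqref{conv} shows that for $k,l\ge0$
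\begin{equation}\label{Gam}
\Gamma:X_k\times X_l\to X_{k+l+\gamma},\qquad \Gamma:\mathcal C_k\times\mathcal C_l\to\mathcal C_{k+l+\gamma}.
\end{equation}
By (H2), $h_n-L_\M^{-1}G_n$ is a collision invariant belonging to $\mathcal C_2$.

For $\xi\ne0$, define the random vectors $\xi'=\frac12(\xi+|\xi|\sigma)$ and $\xi_*'=\xi-\xi'$, where $\sigma$ has the law $m_0^{-1}b(\sigma\cdot\xi/|\xi|)\,\d\sigma$. They are orthogonal, with $|\xi'|^2=(1-\tau)|\xi|^2$ and $|\xi_*'|^2=\tau|\xi|^2$. Put
\[
\K\Psi(\xi)=\E[\Psi(\xi')+\Psi(\xi_*')],\qquad \Lambda_r=\E\big[(1-\tau)^{r/2}+\tau^{r/2}\big].
\]
Then $\Lambda_2=1$ and $\Lambda_r<1$ for $r>2$. On functions homogeneous of degree $r$, normed by their supremum on $\S^2$, we have $\|\K\|\le\Lambda_r$. Averaging over the azimuth gives
\begin{equation}\label{eig}
\K\big(|\xi|^{p-1}\xi\big)=\Lambda_{p+1}|\xi|^{p-1}\xi .
\end{equation}

\emph{Step 1. We show that $h_n\in\mathcal C_{pn+\eta}$ for all $\eta>0$.} Suppose this holds for smaller indices. Since $p(n-1)+3=pn+\gamma$, \eqref{hn} and \eqref{Gam} give $G_n\in\mathcal C_{pn+\gamma+\eta}$ for all $\eta>0$. Now apply Theorem \ref{Thm2} with $q=1$ and $k=pn+\eta>2$.

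\emph{Step 2. We show that $h_1$ is bounded in $X_p$, uniformly in $(t,x)$.} If $\gamma<1$, this follows from \eqref{main2} with $k=p>2$. Let $\gamma=1$. Since $G_1=-D\log\M$ is orthogonal to the collision invariants,
\begin{equation}\label{h1}
h_1=-\frac1{\rho\sqrt T}\Big(\nabla_x\u:\widehat{\mathscr A}(\tilde v)+\frac{\nabla_xT}{\sqrt T}\cdot\widehat{\mathscr B}(\tilde v)\Big)+\text{a collision invariant in }\mathcal C_2 .
\end{equation}
Here $\widehat{\mathscr A}=L^{-1}\mathscr A$ and $\widehat{\mathscr B}=L^{-1}\mathscr B$, with the Burnett functions $\mathscr A=v\otimes v-\frac13|v|^2I$ and $\mathscr B=\frac12(|v|^2-5)v$. By \eqref{main2} with $k=1$, $\widehat{\mathscr A}\in X_2$.

For $\widehat{\mathscr B}$, let $U(v)=|v|v$ and $\xi=v-v_*$, so that $v'=v_*+\xi'$ and $v_*'=v_*+\xi_*'$. Since $|\nabla U(v)|\le C|v|$,
\[
\delta U=U(\xi)-U(\xi')-U(\xi_*')+O(\jv\langle v_*\rangle^2).
\]
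By \eqref{eig}, $LU=m_0(1-\Lambda_3)|v|^2v+O(\jv^2)$. Therefore
\begin{equation}\label{Z}
Z:=\widehat{\mathscr B}-\frac{U}{2m_0(1-\Lambda_3)}\in\H\qquad\text{satisfies}\qquad LZ=O(\jv^2).
\end{equation}
By \eqref{main2} with $k=1$, $Z-\P Z\in X_2$. Hence $Z\in X_2$ and $\widehat{\mathscr B}\in X_2$, as required.

\emph{Step 3. We show that $h_n$ is bounded in $X_{pn}$, uniformly in $(t,x)$.} Let $n\ge2$ and argue by induction. By Step 1,
\begin{equation}\label{Dh}
Dh_{n-1}=O\big(\jv^{p(n-1)+2}\big)=O\big(\jv^{pn+\gamma-1}\big).
\end{equation}
The other terms of $G_n$ are bounded in $X_{pn+\gamma}$ by \eqref{Gam}. Now apply \eqref{main2} with $k=pn>2$.

Finally, expand $\partial^\beta(\M h_n)$ by Leibniz's rule and use $|\partial^{\beta}\M|\le C\jv^{2|\beta|}\M$. Step 3 controls the term $h_n\partial^\beta\M$, and Step 1 with $\eta=1$ controls the others. This proves \eqref{Fn}.

\subsection{Large velocity profiles: End of the proof of Theorem \ref{Thm3}}

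Fix $(t,x)$. Let $|v|\to\infty$ with $v/|v|\to\xi\in\S^2$. In the collision integrals of polynomially bounded functions, the region $|v_*|>|v|/2$ contributes $O(e^{-c|v|^2})$. Outside that region $|v-v_*|\sim|v|$. There we parametrize $\sigma$ through the smallest rotation taking $\xi$ to $(v-v_*)/|v-v_*|$. For fixed values of the integration variables, $v'/|v|\to\xi'$ and $v_*'/|v|\to\xi_*'$. This has two consequences.

First, let $k,l>0$, $h\in X_k$ and $\tilde h\in X_l$. Suppose that $h=\Psi+o(|v|^k)$ and $\tilde h=\tilde\Psi+o(|v|^l)$, where $\Psi,\tilde\Psi$ are continuous and homogeneous of degrees $k,l$. Dominated convergence gives
\begin{equation}\label{lim}
\begin{aligned}
L_\M h&=\rho m_0|v|^\gamma(1-\K)\Psi(v)+o(|v|^{k+\gamma}),\\
\Gamma(h,\tilde h)&=\rho m_0|v|^\gamma\,\E[\Psi(\xi')\tilde\Psi(\xi_*')]\big|_{\xi=v}+o(|v|^{k+l+\gamma}).
\end{aligned}
\end{equation}

Second, let $k\ge2$, $h\in X_k$ and $L_\M h=o(|v|^{k+\gamma})$. The function
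\[
\bar h(\xi)=\limsup_{r\to\infty,\ \zeta\to\xi}r^{-k}|h(r\zeta)|
\]
is homogeneous of degree $k$, and Fatou's lemma gives $\bar h\le\K\bar h$. We claim that
\begin{equation}\label{small}
h=o(|v|^k)\quad\text{if $k>2$, or if $k=2$ and $h=\mathfrak a(|v|)\,Y(v/|v|)$,}
\end{equation}
where $Y$ is a non-constant spherical harmonic. For $k>2$ this follows from $\Lambda_k<1$. In the second case $\bar h=c|Y|$ on $\S^2$. The function $|Y|$ attains its maximum only on a null set, and the direction of $\xi'$ has an absolutely continuous law. If $c>0$, then $\K\bar h<\bar h$ at a maximum point, a contradiction. This proves \eqref{small}.

We can now define the profiles. Put
\[
\ell(\xi)=\frac{|\xi|^{p-1}\xi\cdot\nabla_xT}{2\rho m_0T^2},\qquad \Psi_0=1,\qquad \Psi_1=\frac{\ell}{1-\Lambda_{p+1}}+c_*|\xi|^2 .
\]
Here $c_*=0$ if $\gamma<1$. If $\gamma=1$, then $-c_*$ is the coefficient of $|v|^2$ in the collision invariant in \eqref{h1}. By \eqref{eig}, the relation
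\begin{equation}\label{Psi}
(1-\K)\Psi_n=\ell\,\Psi_{n-1}+\sum_{\substack{i+j=n\\ i,j\ge1}}\E[\Psi_i(\xi')\Psi_j(\xi_*')]
\end{equation}
holds for $n=1$. For $n\ge2$ we have $\Lambda_{pn}<1$, so \eqref{Psi} defines a unique continuous $\Psi_n$, homogeneous of degree $pn$.

We prove \eqref{Fn-asym} by induction, starting with the critical case $\gamma=1$, $n=1$. By rotation invariance (see \cite{DG}), each component of $\widehat{\mathscr A}$ and of $Z$ is a radial function times a spherical harmonic of degree $2$ or $1$. These components lie in $X_2$, and their images under $L$ are $O(\jv^2)=o(|v|^3)$. By \eqref{small} they are $o(|v|^2)$. Then \eqref{h1} and \eqref{Z} give $h_1=-\Psi_1+o(|v|^2)$.

In all other cases $pn>2$. By \eqref{hn}, \eqref{Dh}, \eqref{lim}, \eqref{Psi} and the induction hypothesis, the function $h_n-(-1)^n\Psi_n\in X_{pn}$ satisfies
\[
L_\M\big(h_n-(-1)^n\Psi_n\big)=o(|v|^{pn+\gamma}).
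\]
So \eqref{Fn-asym} follows from \eqref{small}. The following lemma, proved in Section \ref{Sec6}, completes the proof of Theorem \ref{Thm3}.

\begin{lemma}\label{Lem-N}
If $\nabla_xT\ne0$, then $\Psi_n\not\equiv0$ for every $n\ge1$.
\end{lemma}

\section{Estimates of the barriers: Proof of Lemmas \ref{Lem-P} and \ref{Lem-G}}\label{Sec5}

Write $E=\jv^2$, define $E_*,E',E_*'$ in the same way, and let $j=k/2$. By \eqref{coll},
\begin{equation}\label{energy}
E'=\bar E+\zeta,\quad E_*'=\bar E_*-\zeta,\qquad \bar E=(1-\tau)E+\tau E_*,\quad \bar E_*=\tau E+(1-\tau)E_*,
\end{equation}
where $\zeta=2\sqrt{\tau(1-\tau)}\,|y|\,v_*\cdot e$. The quantity $\zeta$ is odd in $e$. Since $|y||v_*\cdot e|\le|y\times v_*|=|v\times v_*|$,
\begin{equation}\label{zeta}
|\zeta|\le2\sqrt{\tau(1-\tau)}\,|v||v_*|,\qquad \zeta^2\le4\tau EE_* .
\end{equation}

\subsection{Polynomial barriers: Proof of Lemma \ref{Lem-P}}

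Computing the integral that defines $\Phi$ gives $W\sim\Theta_k$, and $\Phi''(E)=E^{j-2}$. Write $\fint\delta W\,\d e=I_1-I_2$, where
\begin{align*}
I_1&=\Phi(E)+\Phi(E_*)-\Phi(\bar E)-\Phi(\bar E_*),\\
I_2&=\fint\big[\Phi(\bar E+\zeta)-\Phi(\bar E)+\Phi(\bar E_*-\zeta)-\Phi(\bar E_*)\big]\d e .
\end{align*}

With $\Delta=|E-E_*|$ and $E_-=\min\{E,E_*\}$,
\[
I_1=\int_0^{\tau\Delta}\!\!\int_0^{(1-\tau)\Delta}(E_-+r_1+r_2)^{j-2}\,\d r_2\,\d r_1\ge0 .
\]
The integrand is at most $r_1^{s-1}(E_-+r_1+r_2)^{j-1-s}$, and $j>s$. Hence $I_1\le C\tau^s(EE_*)^j$. If $|v_*|\le1$ and $|v|\ge2$, then $\Delta\ge E/2$, and restricting to $\Delta/4\le r_2\le\Delta/2$ gives $I_1\ge c\tau E^j$.

Next, $|\zeta|\le\min\{\bar E,\bar E_*\}$, because $E',E_*'>0$ for both $e$ and $-e$. Thus $(1-r)\bar E\le\bar E+r\zeta\le2\bar E$ for $0\le r\le1$. Since $j>0$,
\[
0\le\Phi(\bar E+\zeta)-\Phi(\bar E)-\Phi'(\bar E)\zeta=\zeta^2\int_0^1(1-r)(\bar E+r\zeta)^{j-2}\d r\le C\zeta^2\bar E^{j-2}.
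\]
The same holds for $\bar E_*$. Both $\bar E$ and $\bar E_*$ lie between $\max\{1,\tau E\}$ and $EE_*$. So \eqref{zeta} gives
\[
0\le I_2\le C(\tau E)^sE_*\big(\bar E^{j-1-s}+\bar E_*^{j-1-s}\big)\le C\tau^sE^{\max\{s,\,j-1\}}E_*^{j+1}.
\]
Integrate these bounds against $|y|^\gamma\mu_*\,\d v_*$ and use \eqref{conv}. This gives both inequalities of the lemma; for $|v|\le2$ the term $c\tau\jv^{\gamma+k}$ is absorbed by the error term. \qed

\subsection{Gaussian barriers: Proof of Lemma \ref{Lem-G}}

Let $a=\frac{1-q}2\in(0,\frac12)$, so that $W$ is a constant multiple of $E^je^{aE/2}$. Let $\E_v$ be the average over $(v_*,e)$ with respect to the probability measure with density $|y|^\gamma\mu_*/\nu(v)$. By \eqref{conv}, $\E_v[E_*^re^{cE_*}]$ is bounded in $v$ for all $r$ and all $c<\frac12$. We have
\begin{equation}\label{LW}
\frac{L_\tau W}{\nu W}=1-\E_v\Big[\frac{W'}W\Big]-\frac{\E_v[W_*'-W_*]}{W},\qquad \frac{W'}{W}=\Big(\frac{E'}{E}\Big)^j\Big(\frac{\mu_*'}{\mu_*}\Big)^a .
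\end{equation}

\emph{Step 1. The last term.} By \eqref{energy}, \eqref{zeta} and the Cauchy--Schwarz inequality,
\[
|v_*'|^2\le\big(\sqrt\tau|v|+\sqrt{1-\tau}\,|v_*|\big)^2\le\tfrac34|v|^2+\tfrac32|v_*|^2 .
\]
Also $|\fint(E_*'-E_*)\,\d e|\le\tau EE_*$ and $(E_*'-E_*)^2\le C\tau(EE_*)^2$. Taylor's formula gives
\[
\Big|\fint(W_*'-W_*)\,\d e\Big|\le C\tau(EE_*)^{2+|j|}e^{3aE/8+3aE_*/4}.
\]
Since $3a/4<\frac12$, the last term in \eqref{LW} is $O(\tau/E)$.

\emph{Step 2. The polynomial factor.} From $|v'|\ge\sqrt{1-\tau}\,|v|-\sqrt\tau|v_*|$ and $E'\le EE_*$ we get $(4E_*)^{-1}\le E'/E\le E_*$. Moreover $|\fint(E'/E-1)\,\d e|\le\tau E_*$ and $(E'/E-1)^2\le C\tau E_*^2$. By Taylor's formula, for every $r\in\R$,
\begin{equation}\label{poly}
\E_v[(E'/E)^r]\le1+C_r\tau .
\end{equation}

\emph{Step 3. The Gaussian factor.} Let $w=\frac12(v_*+v_*')-v$. By \eqref{coll}, $|v_*'-v_*|^2=\tau|y|^2$ and $|w|^2=\alpha|y|^2$ with $\alpha=1-\frac34\tau$, and the angle between $w$ and $y$ depends only on $\tau$. Also $\sqrt{\mu_*\mu_*'}=\mu(v+w)e^{-\tau|y|^2/8}$. Apply \eqref{cov} and complete the square. With $\lambda^2=\frac{4-3\tau}{4-2\tau}$ we obtain
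\begin{align*}
\nu(v)\,\E_v\sqrt{\mu_*'/\mu_*}&=\alpha^{-\frac{3+\gamma}2}\int|w|^\gamma\mu(v+w)\,e^{-\tau|w|^2/(8\alpha)}\,\d w\\
&=(\lambda^2/\alpha)^{\frac{3+\gamma}2}\,e^{-(1-\lambda^2)|v|^2/2}\,\nu(\lambda v).
\end{align*}
Here $\frac\tau4\le1-\lambda^2\le\frac\tau3$. By \eqref{conv},
\[
\nu(\lambda v)=\lambda^{3+\gamma}\int|v-z|^\gamma\mu(\lambda z)\,\d z\le(1+C\tau)\nu(v).
\]
Hence $\E_v\sqrt{\mu_*'/\mu_*}\le e^{C\tau-\tau E/8}$.

\emph{Step 4. Conclusion.} H\"older's inequality with exponents $1/(2a)$ and $1/q$, together with Steps 2 and 3, gives
\[
\E_v[W'/W]\le e^{C\tau-a\tau E/4}.
\]
In the other direction, Jensen's inequality and \eqref{poly} give
\[
\log\E_v[W'/W]\ge\tfrac a2\,\E_v[E'-E]-\log\E_v[(E'/E)^{-j}]\ge-C\tau E .
\]
Thus \eqref{LW} is bounded in absolute value by $C\min\{1,\tau E\}$ for all $v$. It is at least $c\min\{1,\tau E\}$ when $E$ exceeds a constant independent of $\tau$. In the remaining bounded region $|L_\tau W|\le C\tau$. The lemma follows. \qed

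\section{Non-vanishing of the profiles: Proof of Lemma \ref{Lem-N}}\label{Sec6}

\emph{Step 1. The profiles as moments.} For $\xi\ne0$ define random variables by $Y_0(\xi)=\Psi_1(\xi)$ and
\[
Y_{d+1}(\xi)=\mathsf t\,\ell(\xi)+Z_d(\xi),\qquad Z_d(\xi)=Y_d^{(1)}(\xi')+Y_d^{(2)}(\xi_*').
\]
Here $\mathsf t$ is an independent exponential variable of mean one. Given $(\xi',\xi_*')$, the two terms of $Z_d$ are independent, with the laws of $Y_d(\xi')$ and $Y_d(\xi_*')$. By induction, all moments are finite, and $Y_d(r\xi)$ has the law of $r^pY_d(\xi)$.

Let $y_{n,d}=\E Y_d^n/n!$ and $z_{n,d}=\E Z_d^n/n!$. Since $\E\mathsf t^i=i!$, we have $y_{n,d+1}=\sum_{i\le n}\ell^iz_{n-i,d}$. Therefore
\begin{equation}\label{mom}
y_{n,d+1}=\ell\,y_{n-1,d+1}+z_{n,d},\qquad z_{n,d}=\K y_{n,d}+\sum_{\substack{i+j=n\\ i,j\ge1}}\E[y_{i,d}(\xi')y_{j,d}(\xi_*')].
\end{equation}
Comparison with \eqref{Psi} shows that $y_{1,d}=\Psi_1$ for all $d$. For $n\ge2$, $\K$ is a strict contraction in degree $pn$. By induction on $n$, $y_{n,d}\to\Psi_n$ uniformly on $\S^2$ as $d\to\infty$.

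\emph{Step 2. Even indices.} For even $n$, Jensen's inequality gives $\Psi_n\ge\Psi_1^n/n!$. Since $\nabla_xT\ne0$, the odd part of $\Psi_1$ is not zero. So $\Psi_n\not\equiv0$.

\emph{Step 3. Odd indices.} Let $n\ge2$ be even; we show that $\Psi_{n-1}\not\equiv0$. Take $\xi$ uniformly distributed on $\S^2$, and from now on let $\E$ include this average. By \eqref{mom},
\begin{equation}\label{odd}
n!\,\E[\ell\,\Psi_{n-1}]=\lim_{d\to\infty}\big(\E Y_d^n-\E Z_d^n\big).
\end{equation}
The directions $e_1=\xi'/|\xi'|$ and $e_2=\xi_*'/|\xi_*'|$ are orthogonal. Each of them is uniform on $\S^2$ and independent of $\tau$. By scaling,
\[
Z_d=r\big((1-\vartheta)U_1+\vartheta U_2\big),\qquad r=(1-\tau)^{p/2}+\tau^{p/2}\le1,\quad \vartheta=\tau^{p/2}/r\in(0,\tfrac12],
\]
where $U_i=Y_d^{(i)}(e_i)$ is independent of $\tau$ and has the law of $Y_d(\xi)$.

For real $u_1,u_2$ and $0\le\vartheta\le\frac12$,
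\[
(1-\vartheta)u_1^n+\vartheta u_2^n-\big((1-\vartheta)u_1+\vartheta u_2\big)^n\ge2^{1-n}\vartheta\,(u_1-u_2)^n .
\]
Indeed, at $\vartheta=\frac12$ this follows from the binomial formula, and the left side is concave in $\vartheta$ and vanishes at $\vartheta=0$. Apply this to $U_1,U_2$, and use Jensen's inequality conditionally on $(\tau,e_1,e_2)$:
\[
\E Y_d^n-\E Z_d^n\ge2^{1-n}\,\E\big[\vartheta\,(\Psi_1(e_1)-\Psi_1(e_2))^n\big].
\]
The right side does not depend on $d$. It is positive, because $\Psi_1(e_1)-\Psi_1(e_2)$ is a nonzero multiple of $\nabla_xT\cdot(e_1-e_2)$, and $e_1-e_2$ has length $\sqrt2$ and a uniformly distributed direction. By \eqref{odd}, $\E[\ell\,\Psi_{n-1}]>0$, so $\Psi_{n-1}\not\equiv0$. \qed

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, Entropy dissipation and long-range interactions. \emph{Arch. Ration. Mech. Anal.} {\bf 152} (2000), 327--355.

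\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation. \emph{Comm. Pure Appl. Math.} {\bf 33} (1980), 651--666.

\bibitem{Cao} C. Cao, Cutoff Boltzmann equation with polynomial perturbation near Maxwellian. arXiv:2207.10272.

\bibitem{DG} L. Desvillettes and F. Golse, A remark concerning the Chapman--Enskog asymptotics. In \emph{Advances in Kinetic Theory and Computing}, World Scientific, 1994, 191--203.

\bibitem{DY} R. Duan and H. Yu, The Vlasov--Poisson--Landau system near a local Maxwellian. \emph{Adv. Math.} {\bf 362} (2020), 106956.

\bibitem{GPV} I. M. Gamba, V. Panferov and C. Villani, Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation. \emph{Arch. Ration. Mech. Anal.} {\bf 194} (2009), 253--282.

\bibitem{Grad} H. Grad, Asymptotic theory of the Boltzmann equation, II. In \emph{Rarefied Gas Dynamics}, Vol.~I, Academic Press, 1963, 26--59.

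\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.} {\bf 153} (2017); arXiv:1006.5523.

\bibitem{Guo} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff. \emph{Arch. Ration. Mech. Anal.} {\bf 169} (2003), 305--353.

\bibitem{HTT} F. H\'erau, D. Tonon and I. Tristani, Regularization estimates and Cauchy theory for inhomogeneous Boltzmann equation for hard potentials without cut-off. arXiv:1710.01098.

\bibitem{IMS} C. Imbert, C. Mouhot and L. Silvestre, Decay estimates for large velocities in the Boltzmann equation without cutoff. \emph{J. \'Ec. polytech. Math.} {\bf 7} (2020), 143--184.

\bibitem{JLT} N. Jiang, Y.-L. Luo and S. Tang, Grad--Caflisch pointwise decay estimates revisited. arXiv:2206.02677.

\bibitem{LS} C. D. Levermore and W. Sun, Compactness of the gain parts of the linearized Boltzmann operator with weakly cutoff kernels. \emph{Kinet. Relat. Models} {\bf 3} (2010), 335--351.

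\bibitem{McK} H. P. McKean, Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas. \emph{Arch. Ration. Mech. Anal.} {\bf 21} (1966), 343--367.

\bibitem{Pov} A. Ya. Povzner, On the Boltzmann equation in the kinetic theory of gases. \emph{Mat. Sb. (N.S.)} {\bf 58} (1962), 65--86.

\bibitem{WXZ} Y. Wang, H. Xiong and H. Zhang, Hydrodynamic limit and Newtonian limit from the relativistic Vlasov--Maxwell--Boltzmann system to the classical Euler--Poisson system. arXiv:2605.16382.

\end{thebibliography}

\end{document}
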